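\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{clm}{Claim}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\Ter}{Ter}

\begin{document}
\title{Infinite strict gammoids and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
The vertex sets of an infinite digraph that can be linked to a given set of sinks need not form a matroid. Afzali, Law and M\"uller proved that they do if there is no alternating comb. We give a necessary and sufficient condition, valid unless there are both uncountably many disjoint alternating combs and a vertex of uncountable out-degree: the linkable sets form a matroid precisely when every dependent set of every minor contains a circuit.

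For countable bipartite digraphs a single excluded minor suffices, and we describe the configuration that produces it. We also disprove a conjecture of Afzali, Law and M\"uller, and show that no list of forbidden subdigraphs can characterize the digraphs that give matroids.
\end{abstract}

\section{Introduction}
Gammoids, the matroids that record which vertex sets of a digraph can be joined to a fixed target by disjoint paths, go back to Perfect \cite{Per68} and Mason \cite{Mas72}. After Bruhn et al.\ \cite{BDKPW} had axiomatized infinite matroids, Afzali, Law and M\"uller \cite{ALM} asked which infinite digraphs give rise to a matroid in this way.

In their terminology, a \emph{dimaze} is a digraph together with a set of sinks, the \emph{exits}. A vertex set is \emph{independent} if disjoint directed paths lead from all its vertices to exits, and the dimaze \emph{defines a matroid} if these sets are the independent sets of a matroid. The only axiom that can fail is (IM), which provides maximal independent sets.

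The main theorem of \cite{ALM} says that the sets linkable onto the exits are the bases of a matroid exactly when the dimaze contains no alternating comb. In particular, dimazes without alternating combs define matroids. Further sufficient conditions are known. It is enough that the independent sets form a nearly finitary system, or that the digraph is a tree in which every edge ends in an exit \cite{ALM}. Carmesin \cite{Car18} showed that it is enough that only finitely many vertices and finitely many disjoint rays dominate the exits. None of these conditions is necessary. Minors and duals were studied in \cite{ALM2}, and Bowler and Carmesin \cite{BC} gave a general criterion for countable matroids in terms of both circuits and cocircuits.

Our first result is an exact condition. Call a set system a \emph{phantom} if its ground set is dependent, although adding one element to an independent set always gives an independent set. Thus a phantom has dependent sets but no circuits.

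\begin{mainthm}\label{thm:main}
Let a dimaze be given in which all out-degrees are countable, or which does not contain uncountably many disjoint alternating combs. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The dimaze defines a matroid.
\item[(ii)] In every minor, every dependent set contains a circuit.
\item[(iii)] No minor is a phantom.
\end{enumerate}
\end{mainthm}

The hypothesis holds for every countable dimaze, every locally finite dimaze, and every dimaze covered by the theorem on alternating combs.

The simplest phantom consists of the co-infinite subsets of $\mathbb N$. It underlies the half-grid example of \cite{ALM}, so we call it the \emph{half-grid system}. A dimaze is \emph{bipartite} if all its edges end in exits; this is the setting of transversal theory. Here the obstruction can be made explicit. A \emph{cascade} (Definition~\ref{def:cascade}) is, roughly, a half-graph in which the vertices of finite degree have been expanded into finite trees.

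\begin{mainthm}\label{thm:bip}
For a countable bipartite dimaze the following are equivalent.
\begin{enumerate}
\item[(i)] The dimaze does not define a matroid.
\item[(ii)] It has a cascade.
\item[(iii)] Some minor on a set of exits is isomorphic to the half-grid system.
\end{enumerate}
\end{mainthm}

It was conjectured in \cite{ALM} that (IM) need only be checked for extensions of independent sets by exits. Theorem~\ref{thm:bip} confirms this for countable bipartite dimazes. It also leads to a counterexample in general, and it explains why our results are phrased in terms of minors.

\begin{mainthm}\label{thm:ex}
\begin{enumerate}
\item[(i)] The conjecture fails for some bipartite dimaze with countably many exits.
\item[(ii)] Some countable bipartite dimaze defines a matroid, but contains a dimaze that does not.
\item[(iii)] Some countable, locally finite dimaze does not define a matroid, but has no minor isomorphic to the half-grid system.
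\end{enumerate}
\end{mainthm}

We have not been able to remove the cardinality hypothesis from Theorem~\ref{thm:main}, or to decide the conjecture for all countable dimazes.

\bigskip
Section~\ref{sec:pre} contains definitions and the results we quote. In Section~\ref{sec:main} we develop some tools for edge-disjoint trails and prove Theorem~\ref{thm:main}. Section~\ref{sec:casc} proves Theorem~\ref{thm:bip} and then gives the three examples of Theorem~\ref{thm:ex}.

\section{Preliminaries}\label{sec:pre}
We write $I+x$ for $I\cup\{x\}$ and $I-x$ for $I\sm\{x\}$. A family of subsets of a set $E$, called independent, is a \emph{matroid} \cite{BDKPW} if the following hold.
\begin{enumerate}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] A non-maximal independent set can be enlarged by an element of any maximal one.
\item[(IM)] If $I\subseteq X\subseteq E$ and $I$ is independent, then $I$ lies in a maximal independent subset of $X$.
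\end{enumerate}
A \emph{circuit} is a minimal dependent set.

\begin{defi}
Let $M$ be a set system, $C$ an independent set and $Z$ a set disjoint from $C$. The \emph{minor} $M/C|Z$ has ground set $Z$, and $Y\subseteq Z$ is independent in it if $C\cup Y$ is independent in $M$.
\end{defi}

Minors of matroids are matroids, and every dependent set of a matroid contains a circuit \cite{BDKPW}. So (i) implies (ii) in Theorem~\ref{thm:main}, and clearly (ii) implies (iii).

Let $(D,B_0)$ be a dimaze with set of exits $B_0$, and let $M$ be its system of independent sets. Minors of the dimaze are minors of $M$. A \emph{linkage} $\Pcal$ is a set of disjoint finite directed paths ending in $B_0$. Its sets of initial and terminal vertices are $\Ini(\Pcal)$ and $\Ter(\Pcal)$, and it is \emph{onto} $B_0$ if $\Ter(\Pcal)=B_0$. A dimaze \emph{contains} $(D',B_0')$ if $D'$ is a subdigraph of $D$ and $B_0'\subseteq B_0$.

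An \emph{alternating comb} is obtained from an orientation of a ray with infinitely many vertices of in-degree $2$. These vertices and the first vertex of the ray are joined to exits by disjoint, possibly trivial, directed paths that otherwise avoid the ray. We use alternating combs only through the first of the following results.

\begin{thm}[{\cite[Lemmas 2.2 and 2.3]{ALM}}]\label{thm:ALM}
Every dimaze satisfies (I1)--(I3). If some set linkable onto the exits is not maximally independent, then the dimaze contains an alternating comb.
\end{thm}

\begin{thm}[Aharoni and Berger \cite{AB09}]\label{thm:AB}
For vertex sets $X,Y$ of a digraph there are a set of disjoint $X$--$Y$ paths and a choice of one vertex from each of them such that every $X$--$Y$ path contains a chosen vertex.
\end{thm}

\begin{thm}[Pym \cite{Pym69}]\label{thm:Pym}
If $\Pcal$ and $\Qcal$ are sets of disjoint paths in a digraph, then their union contains a set $\mathcal R$ of disjoint paths with $\Ini(\Pcal)\subseteq\Ini(\mathcal R)\subseteq\Ini(\Pcal)\cup\Ini(\Qcal)$ and $\Ter(\Qcal)\subseteq\Ter(\mathcal R)\subseteq\Ter(\Pcal)\cup\Ter(\Qcal)$.
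\end{thm}

\section{Dimazes and phantoms}\label{sec:main}
The aim of this section is to produce a phantom from a failure of (IM). It is convenient to work with edge-disjoint trails.

\subsection{Networks and spans}
A \emph{network} is a digraph $G$, possibly with parallel edges, together with a sink $t$ and a set of \emph{tokens}, each sitting at a vertex. A \emph{trail} is a finite directed walk without repeated edges. A \emph{routing} of a set $I$ of tokens is a family $(P_x)_{x\in I}$ of edge-disjoint trails, where $P_x$ leads from the vertex of $x$ to $t$. Sets with a routing are \emph{independent}. We write $\hat a$ for a new token at the vertex $a$.

The first lemma is a one-token version of the algorithm behind Theorem~\ref{thm:Pym}. That algorithm is used in \cite{ALM} to prove a form of Lemma~\ref{lem:exch}(i).

\begin{lem}\label{lem:pym}
Let $J$ be independent and $J+z$ dependent. Let $(R_x)_{x\in J+z}$ be edge-disjoint trails, with $R_x$ starting at $x$. Then for some $v\in J+z$, the set $J+z-v$ has a routing that uses no edge of $R_v$.
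\end{lem}
\begin{proof}
We maintain the following situation. Each token $x$ has a \emph{red part}, which is an initial segment of $R_x$. One token is \emph{active}. Every other token also has a \emph{blue part}, a trail from the end of its red part to $t$. All parts are edge-disjoint. Initially the red parts are trivial, $z$ is active, and the blue parts form a routing of $J$.

Let $x$ be active. If its red part is all of $R_x$, we stop and take $v=x$. Otherwise we append to it the next edge $e$ of $R_x$, which lies in no red part. If $e$ lies in the blue part of a token $y$, then the portion after $e$ becomes the blue part of $x$, while $y$ loses its blue part and becomes active.

Each token is active in only finitely many steps, since each such step lengthens its red part. So if we never stop, every token is eventually inactive with fixed parts. These form a routing of $J+z$, a contradiction.
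\end{proof}

Call $A$ \emph{almost independent} if it has a cofinite independent subset. Let $n(A)$ be the least number of tokens that must be removed from $A$ to make it independent. A \emph{base} of $A$ is an independent $B\subseteq A$ with $|A\sm B|=n(A)$. Almost independence passes to subsets, and it is preserved by adding finitely many tokens or deleting finitely many edges.

\begin{lem}\label{lem:exch}
\begin{enumerate}
\item[(i)] If $I$ and $J$ are independent, $z\in I$ and $J+z$ is dependent, then $J+z-v$ is independent for some $v\in J\sm I$.
\item[(ii)] Every independent subset $I$ of an almost independent set $A$ lies in a base of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{lem:pym}, taking $R_x$ from a routing of $I$ for $x\in I$, and trivial otherwise. If $v$ were in $I$, then $R_v$ would complete a routing of $J+z$. For (ii), a base $B$ minimizing $|I\sm B|$ contains $I$ by (i).
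\end{proof}

The \emph{span} $\spn(I)$ of an independent set $I$ is the set of vertices $a$ for which $I+\hat a$ is dependent. It grows with $I$ and never contains $t$. Moreover,
\begin{equation}\label{eq:base}
\spn(T)\subseteq\spn(B)\quad\text{if $B$ is a base of $A$ and $T\subseteq A$ is independent.}
\end{equation}
Indeed, if $a\in\spn(T)\sm\spn(B)$, then $n(A+\hat a)\le n(A)$. But a base of $A+\hat a$ containing $T$ omits $\hat a$, so it omits fewer than $n(A)$ elements of $A$, which is impossible.

By the next lemma, spans behave like the critical families of Podewski and Steffens \cite{PS76} and the exact sets of Carmesin \cite{Car18}.

\begin{lem}\label{lem:tight}
Let $U=\spn(I)$. Every routing of a set $J\supseteq I$ uses all edges leaving $U$ and no edge entering $U$. The trails of $J\sm I$ avoid $U$.
\end{lem}
\begin{proof}
It suffices to treat a routing $\Pcal$ of $I$, since any further trail that met $U$ would have to leave it. Let $a\in U$ and $b\notin U$, and let $\Qcal$ be a routing of $I+\hat b$. Then $Q_{\hat b}$ avoids $U$. Let $\hat b'$ be a second new token at $b$.

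Suppose that an edge $e=ab$ is not used by $\Pcal$. The set $I+\hat b$ has no routing avoiding $e$, since this would extend to a routing of $I+\hat a$. So $\Qcal$ uses $e$, on the trail of a token of $I$. Replace $e$ by a new edge $at$. In this network both $I+\hat a$ and $I+\hat b+\hat b'$ are independent, and so $I+\hat a+\hat b$ is independent by Lemma~\ref{lem:exch}(i). After exchanging two trails at $a$ if necessary, no token other than $\hat a$ uses the new edge. So $I+\hat b$ has a routing in $G-e$, a contradiction.

Now suppose that an edge $e=ba$ is used by $\Pcal$. If a token of $I$ used $e$ in $\Qcal$, it could switch to $Q_{\hat b}$ at $b$ and leave the rest of its trail to $\hat a$. So $\Qcal$ avoids $e$. Replace $e$ by a new edge $bt$. Again $I+\hat a$ and $I+\hat b+\hat b'$ are independent, and hence so is $I+\hat a+\hat b$. We may assume that no token other than $\hat b$ uses the new edge. Then $I+\hat a$ is independent in $G$, a contradiction.
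\end{proof}

Let $\Pcal$ be a routing of $I$ and $\Qcal$ a routing of $J\supseteq I$. By Lemma~\ref{lem:tight} we can \emph{splice} them to a routing $\Pcal*\Qcal$ of $J$. A token in $\spn(I)$ follows $\Pcal$ up to and including the edge by which it leaves $\spn(I)$, and then follows the trail of $\Qcal$ through that edge. All other tokens follow $\Qcal$.

To \emph{redirect} an edge is to make $t$ its head. Redirecting edges keeps independent sets independent, since trails can be cut off at their first redirected edge.

\begin{lem}\label{lem:tools}
Let $\Pcal$ be a routing of $I$.
\begin{enumerate}
\item[(i)] If we redirect edges whose heads lie outside $\spn(I)$, then the new span of $I$ contains the old one.
\item[(ii)] Let $\Qcal$ be a routing of $J\supseteq I$, and let $L_0$ be countable with $J\sm I\subseteq L_0\subseteq J$. Then there is a countable $L$ with $L_0\subseteq L\subseteq J$ such that the $Q_x$ with $x\in L$ and the $P_x$ with $x\notin L$ form a routing of $J$.
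\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U$ be the old span and $a\in U$. Suppose that $I+\hat a$ has a routing in the new network. Let the tokens in $U$ follow it until they first leave $U$, and then follow the trail of $\Pcal$ through the edge just used. Let the other tokens follow $\Pcal$. By Lemma~\ref{lem:tight} this routes $I+\hat a$ in the old network, a contradiction.

(ii) Close $L_0$ under the following rule: if $x$ is in the set and $P_y$ shares an edge with $Q_x$, add $y$.
\end{proof}

From now on, $G$ is the network of a dimaze $(D,B_0)$. It has an edge $v^-v^+$ for each vertex $v$ of $D$, an edge $u^+v^-$ for each edge $uv$ of $D$, and an edge $b^+t$ for each exit $b$. The vertices of $D$ are the tokens, with $v$ sitting at $v^-$. Routings correspond to linkages, so the two notions of independence agree.

\begin{lem}\label{lem:closed}
Suppose that all out-degrees of $D$ are countable, and let $I^0,I^1,\dots$ be independent sets. Then every countable subset of $V(G)-t$ lies in a countable $W\subseteq V(G)-t$ with the following property. If $Y$ is an independent set of tokens in $W$, then for every $n$, the set $Y$ together with the tokens of $I^n$ outside $W$ is independent.

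In particular, every vertex in the span of an independent set lies in the span of a countable subset.
\end{lem}
\begin{proof}
Fix a routing of each $I^n$. Close the given set under taking out-neighbours and under adding all vertices of any fixed trail that it meets, always omitting $t$. Then trails starting in $W$ stay in $W+t$, and fixed trails starting outside $W$ avoid $W$. For the last statement, if $a\in\spn(I^0)\cap W$, then $a$ lies in the span of the tokens of $I^0$ in $W$.
\end{proof}

\subsection{Secure trails}
In this subsection we fix an independent set $I$ and a set $X$ with $I\subseteq X\subseteq V(D)$. We assume one of the following.
\begin{enumerate}
\item[(a)] All out-degrees of $D$ are countable.
\item[(b)] Every independent set $J$ with $I\subseteq J\subseteq X$ has $J\sm I$ countable.
\end{enumerate}

We would like to enlarge $I$ step by step, fixing the trail of one token after another, so that the limit is independent. But a trail fixed all the way to $t$ may obstruct later steps. We therefore fix only an initial segment, chosen to be harmless for later steps and yet long enough to keep the token from causing circuits.

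\begin{defi}
Let $R$ be a trail starting at a token $v\in X$. A \emph{witness} for $R$ is a dependent set $O\subseteq X$ containing $v$ such that $O-v$ has a routing using no edge of $R$. The trail $R$ is \emph{secure over} a set $A\subseteq X$ if there is no witness $O$ for which $O\cup A$ is almost independent.
\end{defi}

A trail ending in $t$ has no witness. Security is preserved if we extend $R$, enlarge $A$, or remove finitely many elements from $A$.

\begin{lem}\label{lem:secure}
Let $O\subseteq X$ be almost independent, and let $(R_x)_{x\in O}$ be edge-disjoint trails, with $R_x$ starting at $x$. Suppose that each $R_x$ is secure over some set $A_x$ for which $O\cup A_x$ is almost independent. Then $O$ is independent.
\end{lem}
\begin{proof}
If not, take a base $T$ of $O$ and some $z\in O\sm T$. By Lemma~\ref{lem:pym}, the set $T+z$ is a witness for some $R_v$. As $(T+z)\cup A_v$ is almost independent, this contradicts security.
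\end{proof}

A \emph{state} is a triple $(B,K,\Pcal)$. Here $B$ is independent with $I\subseteq B\subseteq X$, the set $K\subseteq B$ consists of the \emph{parked} tokens, and $\Pcal=(P_x)_{x\in B}$ is a family of edge-disjoint trails in $G$ with $P_x$ starting at $x$. We require two properties.
\begin{enumerate}
\item[(S1)] If $x\notin K$, then $P_x$ ends in $t$. If $x\in K$, then $P_x$ is non-trivial and secure over $B$.
\item[(S2)] Let $G'$ arise from $G$ by redirecting the last edges of the parked trails, so that $\Pcal$ is a routing in $G'$. Then all edges of parked trails have their tails in $\spn'(B)$.
\end{enumerate}
Primes refer to $G'$, and unqualified terms to $G$. By (S2), splicing $\Pcal$ in $G'$ with a routing of a superset of $B$ leaves all parked trails unchanged.

\begin{lem}\label{lem:same}
Given a state, let $A$ be almost independent with $B\subseteq A\subseteq X$. If $A$ is independent in $G'$, then it is independent in $G$. In any case $n'(A)=n(A)$.
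\end{lem}
\begin{proof}
Splice $\Pcal$ with a routing of $A$ in $G'$. Viewed in $G$, each resulting trail is parked or ends in $t$, so it is secure over $B$. Lemma~\ref{lem:secure} gives the first statement. Applying it to a base of $A$ in $G'$ that contains $B$ yields $n(A)\le n'(A)$. The reverse inequality is clear.
\end{proof}

\begin{lem}\label{lem:step}
Let $(B,K,\Pcal)$ be a state, and let $v\in X\sm K$ be such that $B+v$ is independent. Then there is a state $(\tilde B,K+v,\tilde\Pcal)$ with $B\subseteq\tilde B$ such that:
\begin{enumerate}
\item[(i)] $\tilde B\sm B$ is countable, and only countably many trails change, none of them belonging to $K$;
\item[(ii)] the last edge of $\tilde P_v$ has its head outside $\spn'(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v\notin B$, then splicing in $G'$ and Lemma~\ref{lem:tools}(ii) give a state on $B+v$ with the same parked trails and only countably many changes. So assume that $v\in B$. Let $P_v=p_0e_1p_1\dots e_mp_m$, and let $R_j$ be its initial segment with $j$ edges.

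Put $A_0=B$. As long as $R_j$ is not secure over $A_j$, choose a witness $O_j$ for $R_j$ such that $A_{j+1}:=A_j\cup O_j$ is almost independent. Since $p_m=t$, this stops at some $i\le m$, with $R_i$ secure over $A:=A_i$.

We may assume that $A\sm B$ is countable. Under (a), Lemma~\ref{lem:closed} lets us choose countable witnesses. Under (b), consider a base of $A$ containing $I$.

\begin{clm}
There is a base $\tilde B\supseteq B$ of $A$ with a routing $\Qcal$ in $G'$ such that $Q_v$ begins with $R_i$ and $p_0,\dots,p_{i-1}\in\spn'(\tilde B)$.
\end{clm}
\begin{proof}
If $i=0$, take $B$ and $\Pcal$. Otherwise let $O=O_{i-1}$. Then $p_0\in\spn(O-v)$, and some routing of $O-v$ uses no edge of $R_{i-1}$. By Lemma~\ref{lem:tight}, all of $R_{i-1}$ lies in $\spn(O-v)$. Extend $O-v$ to a base $T$ of $A$; then $v\notin T$. Splicing gives a routing $\Tcal$ of $T$ that uses no edge of $R_{i-1}$.

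Let $G''$ arise from $G'$ by deleting $e_1,\dots,e_i$ and moving $v$ to $p_i$. If $\Tcal$ does not use $e_i$, then $T$ is independent in $G''$. If a token $y$ uses $e_i$, then $T-y+v$ is independent in $G''$. So $n''(A)\le n(A)$. As $\Pcal$ shows, $B$ is independent in $G''$. Extend it to a base $\tilde B$ of $A$ in $G''$.

Then $\tilde B$ has a routing $\Qcal$ in $G'$ in which $Q_v$ begins with $R_i$, and $|A\sm\tilde B|\le n(A)$. By Lemma~\ref{lem:same}, both $\tilde B$ and $T$ are bases of $A$ in $G$ and in $G'$. Hence $p_0\in\spn'(T)$. Cutting off $\Tcal$ at redirected edges gives a routing of $T$ in $G'$ that uses no edge of $R_{i-1}$. So $R_{i-1}$ lies in $\spn'(T)$ by Lemma~\ref{lem:tight}, and therefore in $\spn'(\tilde B)$ by \eqref{eq:base}.
\end{proof}

Form $\Pcal*\Qcal$ in $G'$. This routing contains the parked trails. Its trail for $v$ begins with $R_i$, because both $P_v$ and $Q_v$ do. By Lemma~\ref{lem:tools}(ii), we can restore the old trails of all but countably many tokens, keeping the new trail of $v$.

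The vertex $p_0=v^-$ has only one outgoing edge, so it lies in $\spn'(\tilde B)$. Cut off the trail of $v$ just after the edge by which it leaves $\spn'(\tilde B)$, and call the result $\tilde P_v$. By the claim, $\tilde P_v$ extends $R_i$. So it is secure over $A$, and hence over $\tilde B$. This gives (S1), (i) and (ii). By Lemma~\ref{lem:tools}(i), redirecting the last edge of $\tilde P_v$ does not shrink the span, which gives (S2).
\end{proof}

\subsection{Phantoms and (IM)}
\begin{lem}\label{lem:dich}
Suppose that $I\subseteq X$ satisfy (a) or (b). Then $I$ lies in a maximal independent subset of $X$, or some minor $M/C|Z$ with $I\subseteq C$ and $C\cup Z\subseteq X$ is a phantom.
\end{lem}
\begin{proof}
We construct states $(B_\alpha,K_\alpha,\Pcal^\alpha)$ for ordinals $\alpha\ge1$. We begin with $I$, no parked tokens and any routing of $I$, and proceed in rounds of $\omega$ steps.

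At the beginning of a round, we are done if the current set is maximally independent in $X$. Otherwise we add and park a new token by Lemma~\ref{lem:step}. In the remaining steps of the round we use the same lemma to park every token that is added, or whose trail is changed, during this round. Each step produces only countably many such tokens, so $\omega$ steps suffice. If no token is waiting, we leave the state as it is.

Each trail changes only finitely often. So at a limit ordinal $\delta$ we may let $B_\delta$ and $K_\delta$ be the unions of the earlier sets, and let $\Pcal^\delta$ consist of the eventual trails. These are edge-disjoint, and each is secure over some $B_\alpha$ with $\alpha<\delta$.

If $B_\delta$ is independent, we have a state again. Indeed, let $U_\alpha$ be the span of $B_\alpha$ in the redirected network of stage $\alpha$. By transfinite induction, Lemma~\ref{lem:step}(ii) shows that all edges redirected after stage $\alpha$ have their heads outside $U_\alpha$, and Lemma~\ref{lem:tools}(i) then shows that $U_\alpha\subseteq U_\beta$ for $\alpha\le\beta$. This gives (S2) at stage $\delta$.

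Every round adds a token. So we may assume that we reach a limit $\delta$ for which $J:=B_\delta$ is dependent.

Suppose first that $I\cup Y$ is independent for all countable $Y\subseteq J\sm I$. We claim that $M/I|(J\sm I)$ is a phantom. Otherwise there are $Y$ and $z$ in $J\sm I$ with $I\cup Y$ independent and $I\cup Y+z$ dependent. By Lemma~\ref{lem:closed} or by (b), we may take $Y$ countable, a contradiction.

So let $Y_0\subseteq J$ be countable with $I\cup Y_0$ dependent. Then $Y_0$ lies in no $B_\alpha$ with $\alpha<\delta$, so $\delta$ has countable cofinality. Choose an increasing sequence $I=I^0\subseteq I^1\subseteq\cdots$ that is cofinal among these sets $B_\alpha$.

\begin{clm}\label{clm:small}
There is a dependent set $J^*$ with $I\subseteq J^*\subseteq J$ and $J^*\sm I$ countable that has the following property. If $O\subseteq J^*$ is almost independent and $(I^n\cap J^*)\sm O$ is finite, then $O\cup I^n$ is almost independent.
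\end{clm}
\begin{proof}
Under (b), take $J^*=J$. Under (a), let $W$ be given by Lemma~\ref{lem:closed} and contain the vertices of the tokens in $Y_0$. Let $J^*$ consist of $I$ and the tokens of $J$ in $W$. Up to finitely many elements, $O\cup I^n$ consists of the tokens of $O$ in $W$ and the tokens of $I^n$ outside $W$. So it is almost independent.
\end{proof}

\begin{clm}\label{clm:C}
There is an independent set $C$ with $I\subseteq C\subseteq J^*$ such that $(I^n\cap J^*)\sm C$ is finite for all $n$.
\end{clm}
\begin{proof}
We choose sets $I=C_0\subseteq C_1\subseteq\cdots$, with $C_n$ cofinite in $I^n\cap J^*$, and a routing of each. At every stage finitely many tokens are \emph{frozen}, and their trails never change again.

Given $C_n$, delete the frozen tokens and the edges of their trails. What remains of $I^{n+1}\cap J^*$ is almost independent in the remaining network, and what remains of $C_n$ is independent there. Lemma~\ref{lem:exch}(ii) yields $C_{n+1}$, together with a routing that contains the frozen trails. By Lemma~\ref{lem:tools}(ii) we may assume that only countably many trails have changed.

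Freezing at most one token at each stage, we can arrange that every token that is ever added or rerouted is eventually frozen. The eventual trails then form a routing of $C:=\bigcup_nC_n$.
\end{proof}

Let $Z=J^*\sm C$, so that $C\cup Z$ is dependent. Suppose that $Y\subseteq Z$, that $C\cup Y$ is independent, and that $z\in Z$. Then $O:=C\cup Y+z$ is almost independent. By Claims~\ref{clm:small} and~\ref{clm:C}, so is $O\cup I^n$ for every $n$. Each trail of $\Pcal^\delta$ is secure over some $I^n$, so $O$ is independent by Lemma~\ref{lem:secure}. Hence $M/C|Z$ is a phantom.
\end{proof}

It remains to derive (b) from the hypothesis on alternating combs. The first half of the following proof is the combination of Theorems~\ref{thm:AB} and~\ref{thm:Pym} used in \cite{ALM}.

\begin{lem}\label{lem:comb}
Suppose that the dimaze does not contain uncountably many disjoint alternating combs. Then every independent $I_0\subseteq X$ lies in an independent $I\subseteq X$ satisfying (b).
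\end{lem}
\begin{proof}
By Theorem~\ref{thm:AB} there are a linkage $\Qcal$ from a subset of $X$ and a set $S$, with one vertex on each path of $\Qcal$, that meets all $X$--$B_0$ paths. Call the segments of the paths of $\Qcal$ that start in $S$ the \emph{tails}. A vertex that can be reached from $X$ by a path avoiding $S$ lies on no tail.

Cut off $\Qcal$ and a linkage from $I_0$ at their first vertices in $S$, apply Theorem~\ref{thm:Pym}, and append the tails. This gives a set $I$ with $I_0\subseteq I\subseteq X$ and a linkage $\Pcal$ from $I$ with $\Ter(\Pcal)=\Ter(\Qcal)$.

Suppose that $I\cup Y$ is independent for some uncountable $Y\subseteq X\sm I$. Cutting off a linkage at $S$ and appending tails gives a linkage $\Pcal'$ from $I\cup Y$ with $\Ter(\Pcal')\subseteq\Ter(\Pcal)$. The union of $\Pcal$ and $\Pcal'$ is locally finite, so uncountably many of its components meet $Y$. In each of these, the vertices from $I$ are linkable onto the exits of the component, but are not maximally independent. By Theorem~\ref{thm:ALM}, each of these components contains an alternating comb, a contradiction.
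\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that (i) implies (ii) and that (ii) implies (iii). If (iii) holds, then Lemmas~\ref{lem:dich} and~\ref{lem:comb} give (IM). The other axioms hold by Theorem~\ref{thm:ALM}.
\end{proof}

\begin{que}
Does Theorem~\ref{thm:main} hold for all dimazes?
\end{que}

\section{Dimazes with cascades}\label{sec:casc}
\subsection{Bipartite dimazes}
Let $(D,B_0)$ be a bipartite dimaze. For a non-exit $x$ let $N(x)$ be its out-neighbourhood, and for an exit $x$ let $N(x)=\{x\}$. A \emph{matching} of a set $A$ is an injection $f$ on $A$ with $f(x)\in N(x)$ for all $x\in A$. The independent sets are those that have a matching.

\begin{defi}\label{def:cascade}
A \emph{cascade} consists of distinct non-exits $v_1,v_2,\dots$ and disjoint finite trees $T_1,T_2,\dots$ in the underlying graph of $D$, none containing any $v_i$, such that:
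\begin{enumerate}
\item[(C1)] every non-exit of $T_j$ has degree $2$ in $T_j$;
\item[(C2)] $v_i$ has a neighbour in $T_j$ whenever $i\le j$;
\item[(C3)] no edge of $D$ is directed from $T_j$ to $T_k$ when $j<k$.
\end{enumerate}
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Clearly (iii) implies (i). Suppose that (ii) holds. By (C1), for any exit $b$ of $T_j$, the non-exits of $T_j$ can be matched onto the other exits of $T_j$: root the tree at $b$ and match each non-exit to its child.

Choose an exit $z_j$ in each $T_j$, and let $Z$ be the set of these. Let $C$ consist of all $v_i$, all non-exits in the trees, and all exits outside the trees. Let $Y\subseteq Z$. If $Z\sm Y$ is infinite, we can match the $v_i$ into distinct trees $T_j$ with $z_j\notin Y$, and so $C\cup Y$ is independent.

Now let $|Z\sm Y|=h$ be finite, and suppose that $C\cup Y$ has a matching. For some $k$, the vertices $v_1,\dots,v_{h+1}$ are matched into $T_1\cup\dots\cup T_k$. So are at least $k-h$ elements of $Y$, and by (C3) so are all non-exits of these trees. But these trees have only $k$ more exits than non-exits, a contradiction. Thus $M/C|Z$ is the half-grid system, and (iii) holds.

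\medskip
Finally, assume (i). By Theorem~\ref{thm:main} there is a phantom $M/C|Z$. Put $J=C\cup Z$. By Lemma~\ref{lem:exch}(ii) and the definition of a phantom,
\begin{equation}\label{eq:ph}
\text{every almost independent $A$ with $C\subseteq A\subseteq J$ is independent.}
\end{equation}
Choose independent sets $C=I_0\subseteq I_1\subseteq\cdots$ with union $J$ such that, for all finite $L\subseteq J$ and $K\subseteq B_0$, the following holds for all large $n$.
\begin{equation}\label{eq:gen}
\parbox{0.83\textwidth}{If $I_n\sm L$ has a matching avoiding $K$, then so does $A\sm L$ for every independent $A$ with $I_n\subseteq A\subseteq J$.}
\end{equation}
To do so, treat the countably many pairs $(L,K)$ in turn. At each step pass to an independent $A$ violating the conclusion, if there is one, and then add the next element of $Z$. Call a set \emph{small} if it lies in some $I_n$.

We now define a matching $f$ of a subset of $J$, treating the elements of $J$ in order type $\omega$. Let $L$ be the set of elements treated so far, and $K$ the set of exits used so far. We maintain that every small set disjoint from $L$ has a matching avoiding $K$. Let $v$ be the next element. If this condition holds for $L+v$ and $K+b$ with some $b\in N(v)\sm K$, put $f(v)=b$ for one such $b$. Otherwise call $v$ \emph{lost}, leave it unmatched, and put $L_v=L$ and $K_v=K$.

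For a lost element $v$, call a subset $S$ of the domain of $f$ \emph{$v$-closed} if $N(S)\subseteq f(S)\cup K_v$.

\begin{clm}\label{clm:Sb}
Let $v$ be lost and $b\in N(v)\sm K_v$. Then there is a small $v$-closed set $S_b$, disjoint from $L_v+v$, such that $b\in f(S_b)$ and every matching of $S_b$ avoiding $K_v$ has image $f(S_b)$.
\end{clm}
\begin{proof}
As $v$ is lost, some small set $S$ disjoint from $L_v+v$ has a matching $m$ avoiding $K_v$, but none avoiding $K_v+b$. Let $W\ni b$ be the set of exits covered by all matchings of $S$ avoiding $K_v$, and put $S_b=m^{-1}(W)$. Lemma~\ref{lem:tight}, applied to the network of $D-K_v$, shows that $N(S_b)\subseteq W\cup K_v$. Every matching of $S_b$ avoiding $K_v$ therefore extends by $m$ to a matching of $S$, and so has image $W$. It remains to show that no element of $S_b$ is lost.

Suppose that $x$ is the first lost element of $S_b$. Every matching of $S_b\sm L_x$ avoiding $K_x$ extends by $f$ to a matching of $S_b$ avoiding $K_v$. So all such matchings have the same image. Fix one of them, $m_0$. If $A$ is small and disjoint from $L_x+x$, take a matching of $A\cup(S_b\sm L_x)$ avoiding $K_x$, and replace its restriction to $S_b\sm L_x$ by $m_0$. This gives a matching of $A$ avoiding $K_x+m_0(x)$. So $x$ is not lost after all.
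\end{proof}

A \emph{$v$-path} is a sequence $v=x_0,b_1,x_1,\dots,b_k,x_k$ with $k\ge1$, in which the $x_i$ are distinct and $f(x_i)=b_i\in N(x_{i-1})\sm K_v$ for $i\geq 1$. Let $Q(v)$ be the set of last elements of $v$-paths.

Once a $v$-path enters a $v$-closed set, it stays there. By Claim~\ref{clm:Sb}, the set $Q(v)$ is $v$-closed, and each of its elements lies in a small $v$-closed set. Consequently,
\begin{equation}\label{eq:far}
\parbox{0.83\textwidth}{for every finite $F\subseteq J-v$ there is a small set such that no $v$-path ending outside this set has any $x_i$ in $F$.}
\end{equation}

\begin{clm}\label{clm:dep}
If $v$ is lost, then $I_n\cup Q(v)$ is not almost independent for large $n$. In particular $Q(v)$ is not small, and $v$ is not an exit.
\end{clm}
\begin{proof}
Let $b\in N(v)\sm K_v$. The set $Q(v)\cap S_b$ is $v$-closed, so each of its matchings avoiding $K_v$ extends by $f$ to $S_b$. As $f^{-1}(b)\in Q(v)$, every such matching covers $b$. Hence $Q(v)+v$, which is disjoint from $L_v$, has no matching avoiding $K_v$.

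On the other hand, $I_n\sm L_v$ has such a matching. By \eqref{eq:gen}, the set $I_n\cup Q(v)$ is dependent for large $n$, and \eqref{eq:ph} applies. Finally, $Q(v)$ would be small if $N(v)$ were finite.
\end{proof}

\begin{clm}\label{clm:desc}
If $A\subseteq J$ is not almost independent, then $Q(v)\sm A$ is small for infinitely many lost $v$.
\end{clm}
\begin{proof}
Suppose not. By \eqref{eq:far} we can recursively choose, for all but finitely many lost $v$, a $v$-path ending outside $A$, so that these paths have no element $x_i$ in common. Along each of them, rematch $x_{i-1}$ to $b_i$ and leave the last element unmatched. This matches all but finitely many elements of $A$, a contradiction.
\end{proof}

Starting from $A=J$ and alternating Claims~\ref{clm:desc} and~\ref{clm:dep}, we find distinct lost elements $v_1,v_2,\dots$ such that each $Q(v_{i+1})\sm Q(v_i)$ is small. Hence none of the sets $Q(v_1)\cap\dots\cap Q(v_j)$ is small.

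We construct the trees recursively, each from pieces of $v_i$-paths. Given $T_1,\dots,T_{j-1}$, let $K=K_{v_1}\cup\dots\cup K_{v_j}$. A finite union of small $v_i$-closed sets gives a small set $S$ with $N(S)\subseteq f(S)\cup K$ such that the earlier trees have all their non-exits in $S$ and all their exits in $f(S)$.

By \eqref{eq:far}, applied to $F=f^{-1}(K)$, there is a $z\in Q(v_1)\cap\dots\cap Q(v_j)$ outside $S$ such that for $i\le j$ no $v_i$-path to $z$ uses an exit in $K$. Such a path cannot enter $S$, as it could never leave it. So its exits avoid $f(S)\cup K$.

Take one such path for each $i\le j$ and delete its first and last terms. What remains is a path in the underlying graph from a neighbour of $v_i$ to $f(z)$, on which each non-exit $x$ is preceded by $f(x)$. Build $T_j$ by adding these paths one at a time, each only up to its first vertex that is already present. This vertex is always an exit, so (C1) holds. Property (C2) is clear. The tree $T_j$ is disjoint from the earlier trees, and (C3) holds because its exits avoid $N(S)$. It contains no $v_i$, as these are lost. Thus we have a cascade.
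\end{proof}

\subsection{Three examples}
The conjecture at the end of Section 2 of \cite{ALM} asserts that (IM) holds as soon as
\begin{equation}\label{eq:conj}
\parbox{0.83\textwidth}{for every independent $I$ and every $B\subseteq B_0$, the set $I$ lies in a maximal independent subset of $I\cup B$.}
\end{equation}
By Theorem~\ref{thm:bip}(iii), this is true for countable bipartite dimazes. The three examples below prove the three parts of Theorem~\ref{thm:ex}. The first is a version of the well-known binary tree with tops; see \cite{DL01}.

\begin{exm}
Let the exits be the finite $0$--$1$ sequences and the non-exits the infinite ones. Join each infinite sequence to all its finite initial segments. A set of non-exits is independent if and only if it is countable, so (IM) fails.

Now let $I$ be independent, and hence countable. Independence of subsets of $I\cup B_0$ is the same in the countable dimaze induced on $I\cup B_0$. Two non-exits that differ in their first $n$ terms are separated, in the underlying graph, by the finitely many exits of length less than $n$. In a cascade, however, $v_1$ and $v_2$ are joined through infinitely many disjoint trees. So this countable dimaze has no cascade, and it defines a matroid by Theorem~\ref{thm:bip}. Thus \eqref{eq:conj} holds, and the conjecture is false.
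\end{exm}

The next construction was suggested by the layered wheels of Sintiari and Trotignon \cite{ST21}.

\begin{exm}
For a dyadic rational $q\in(0,1)$, let $\ell(q)$ be the least $l$ with $2^lq\in\mathbb Z$. Take a non-exit $w_q$ for each such $q$, and an exit $b_{j,r}$ for each $j\ge0$ and each multiple $r$ of $2^{-j}$ in $[0,1]$. With $l=\ell(q)$, join $w_q$ to $b_{j,q}$ for all $j\ge l$, and to the two exits $b_{l-1,q\pm2^{-l}}$. The exits $b_{j,r}$ with a fixed $j$, together with the $w_q$ with $\ell(q)=j+1$, induce a path, which we call \emph{row} $j$.

Keep only the rows $T_k:=\text{row }2k$ for $k\ge1$, the vertices $v_i:=w_{4^{-i}}$ for $i\ge1$, and the edges from $v_i$ to $T_k$ for $i\le k$. This dimaze is a cascade, so it does not define a matroid.

We show that the whole dimaze has no cascade, so that it does define a matroid. Say that $w_q$ and $b_{j,q}$ have \emph{position} $q$. An edge \emph{jumps} $q$ if the positions of its ends lie strictly on opposite sides of $q$. Only edges in the rows $j<\ell(q)-1$ can jump $q$, and there are finitely many of these.

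Suppose that there is a cascade with $\{v_1,v_2\}=\{w_p,w_{p'}\}$, where $p<p'$. For all large $k$, the tree $T_k$ contains a path from position $p$ to position $p'$ that jumps neither $p$ nor $p'$. Fix such a $k$, and consider the first vertex of this path with position greater than $p$. Its predecessor has position $p$ and is not $w_p$, so it is an exit. The vertex itself is therefore some $w_q$, and $p<q<p'$ since $w_{p'}\notin T_k$.

For large $k'>k$, the corresponding path in $T_{k'}$ does not jump $q$. So it has a vertex at position $q$. This vertex is not $w_q$, so it is an out-neighbour of $w_q$, contradicting (C3).

This matroid is covered by none of the earlier criteria mentioned in the introduction. The dimaze is not a tree, and it contains an alternating comb because it contains a dimaze that does not define a matroid. Infinitely many vertices have infinitely many exits as neighbours. Finally, all finite vertex sets are independent but no cofinite one is, so the matroid is not nearly finitary.
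\end{exm}

\begin{exm}
For each finite $0$--$1$ sequence $s$ take vertices $a_s$, $u_s$ and an exit $b_s$. Join both $a_s$ and $u_s$ to $a_{s0}$, $a_{s1}$ and $b_s$. This dimaze is locally finite. Let $C$ be the set of all $u_s$. We claim that for $Y\subseteq B_0$, the set $C\cup Y$ is independent if and only if every $s$ has an extension $s'$ with $b_{s'}\notin Y$.

The condition is clearly necessary. If it holds, we construct the paths level by level. A path that has reached $a_s$ has a \emph{target} $b_{s'}\notin Y$, with $s'$ extending $s$, and it takes the next step towards this target. The path starting at $u_s$ moves to a vertex $a_{si}$ not used by that step, and chooses a target $b_{s'}\notin Y$ with $s'$ extending $si$. The paths are disjoint, and each reaches its target. This proves the claim. It follows that $M/C|B_0$ is a phantom, so the dimaze does not define a matroid.

Suppose now that some minor $M/C'|Z$ is isomorphic to the half-grid system. Let $V_s$ be the set of vertices whose index extends $s$. No edge leaves $V_s$, and the only edges entering it are the at most two edges ending in $a_s$. Choose a branch $s_0,s_1,\dots$ of the binary tree, starting with the empty sequence, such that every $Z\cap V_{s_n}$ is infinite. Then there is a linkage $\Pcal_n$ from $(C'\cup Z)\sm V_{s_n}$ for each $n$. Along a suitable subsequence, for every $k$, the edge by which $\Pcal_n$ enters $V_{s_k}$, or the absence of such an edge, is eventually constant.

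For each $k$, choose $n>k$ in the subsequence so large that this has happened for $k$ and $k+1$, and take the edges of $\Pcal_n$ with tail in $V_{s_k}\sm V_{s_{k+1}}$. Together these edges give disjoint paths to exits and rays, starting from all vertices of $C'\cup Z$. Each ray contains almost all $a_{s_k}$, so there is at most one ray. Hence $C'\cup Z$ is almost independent. By Lemma~\ref{lem:exch}(ii), some cofinite subset of $Z$ is independent in $M/C'|Z$, a contradiction.
\end{exm}

In the last example the phantom lies on the exits, so \eqref{eq:conj} fails there too. This leaves the following question.

\begin{que}
Does \eqref{eq:conj} imply (IM) for every countable dimaze?
\end{que}

\begin{thebibliography}{99}
\bibitem{ALM} H.~Afzali, H.-F.~Law and M.~M\"uller, Infinite strict gammoids, arXiv:1310.6644 (2013), whose numbering we use. Published as: Infinite gammoids, \emph{Electron. J. Combin.} 22(1) (2015), P1.53.
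\bibitem{ALM2} S.~H.~Afzali Borujeni, H.-F.~Law and M.~M\"uller, Infinite gammoids: minors and duality, \emph{Electron. J. Combin.} 22(4) (2015), P4.37.
\bibitem{AB09} R.~Aharoni and E.~Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.
\bibitem{BC} N.~Bowler and J.~Carmesin, Infinite matroids and determinacy of games, arXiv:1301.5980.
\bibitem{BDKPW} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, Axioms for infinite matroids, \emph{Adv. Math.} 239 (2013), 18--46.
\bibitem{Car18} J.~Carmesin, Topological infinite gammoids, and a new Menger-type theorem for infinite graphs, \emph{Electron. J. Combin.} 25(3) (2018), P3.38.
\bibitem{DL01} R.~Diestel and I.~Leader, Normal spanning trees, Aronszajn trees and excluded minors, \emph{J. London Math. Soc.} 63 (2001), 16--32.
\bibitem{Mas72} J.~H.~Mason, On a class of matroids arising from paths in graphs, \emph{Proc. London Math. Soc.} 25 (1972), 55--74.
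\bibitem{Per68} H.~Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.
\bibitem{PS76} K.-P.~Podewski and K.~Steffens, Injective choice functions for countable families, \emph{J. Combin. Theory Ser. B} 21 (1976), 40--46.
\bibitem{Pym69} J.~S.~Pym, A proof of the linkage theorem, \emph{J. Math. Anal. Appl.} 27 (1969), 636--638.
\bibitem{ST21} N.~L.~D.~Sintiari and N.~Trotignon, (Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels, \emph{J. Graph Theory} 97 (2021), 475--509.
\end{thebibliography}
\end{document}
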